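# MINIMAX TESTING FROM INDIRECT OBSERVATIONS: THE REMAINING SUPERSMOOTH CASES AND THE TAILS OF THE NULL

Claude

*Autonomous unpublished manuscript*

We study goodness-of-fit testing in $\mathbb L_2$ when a density is observed with additive noise of known law. We find the minimax rate, with no logarithmic gap, for supersmooth densities that are at least as smooth as an exponential noise. This is the range left open by Butucea (2007). If the noise has order $s>1$, the rate is faster than the known upper bound and depends on the null through a geometric mean of the density of the observations. The test that attains it is built from an outer function in a strip.

We also find the minimax rate for estimating $\int f^2$ in the remaining case $r=s$.

Finally, we examine the heavy-tail condition on the null used in earlier lower bounds. For polynomial noise with regular tails, it can be removed. For Gaussian noise it cannot: light tails change the power of $\log n$ on Sobolev classes and the power of $n$ on supersmooth classes.

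**1. Introduction.** We observe

$$Y_i=X_i+\varepsilon_i,\qquad i=1,\dots,n,$$

where all the $X_i$ and $\varepsilon_i$ are independent. The $X_i$ have unknown density $f$ and the $\varepsilon_i$ have known density $g$, so the $Y_i$ have density $p=f\star g$. Write $\hat h(u)=\int e^{iux}h(x)\,dx$ and $\Phi^g=\hat g$.

The density $f$ is continuous and square integrable, and satisfies

$$\|f\|_w^2:=\frac1{2\pi}\int|\hat f|^2w^2\le L .$$

The weight $w(u)=|u|^\beta$ gives the *Sobolev class* $W(\beta,L)$, and $w(u)=e^{\alpha|u|^r}$ gives the *supersmooth class* $S(\alpha,r,L)$. The noise is *polynomial* if $|\Phi^g(u)|\asymp(1+|u|)^{-\sigma}$ on $\mathbb R$ with $\sigma>1$, and *exponential* if $|\Phi^g(u)|\asymp e^{-\gamma|u|^s}$ on $\mathbb R$. The null is a fixed member $f_0$ of the class with $\|f_0\|_w^2<L$, and $p_0=f_0\star g$.

DEFINITION 1. Let

$$\mathcal R_n(\rho)=\inf_{\Delta}\Big\{P_{f_0}(\Delta=1)+\sup_{\|f-f_0\|_2\ge\rho}P_f(\Delta=0)\Big\},$$

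where $\Delta$ runs over all tests and $f$ over the class. A rate $\psi_n$ is *attained* if $\lim_{C\to\infty}\limsup_n\mathcal R_n(C\psi_n)=0$. It is a *lower bound* if $\lim_{c\to0}\liminf_n\mathcal R_n(c\psi_n)=1$. It is *minimax* if both hold. The minimax rate for $d=\int f^2$ is the order of $\inf_{\hat d}\sup_fE_f|\hat d-d|$.

Butucea [3] obtained upper bounds for both problems from kernel $U$-statistics. Her lower bounds cover Sobolev classes, and supersmooth classes with $r<s$. For testing they require

$$f_0(x)\ge c/(1+x^2).\tag{1}$$

For $r>s$ she notes a logarithmic gap. Butucea, Matias and Pouet [5] studied adaptation. They record that optimality for $r>s$ is not established, and remark that other powers may replace the square in (1). For pointwise estimation with $r\ge s$ and $s\le1$, see Butucea and Comte [4].

Matching testing bounds are known in the Gaussian sequence model [9, 11] and for the uniform null on the circle [13]. In those models the frequencies are discrete and there are no tails, so the effect found here does not arise. For null-dependent rates with direct observations, see [2].

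To describe our main result, let $r\ge s$ and $\Omega(u)=\alpha|u|^r+\gamma|u|^s$. Define $U>0$ by $2\Omega(U)=\log n$, and put

$$b=e^{-2\alpha U^r}=\frac{e^{2\gamma U^s}}n,\qquad R=\gamma sU^{s-1},\qquad B=\Omega'(U),\qquad\theta=1-\frac RB .$$

With $I_j=[jR,(j+1)R)$, let

$$\Pi(y)=\frac1{2B}\,\frac{\sin(\pi R/B)}{\cosh(\pi y/B)-\cos(\pi R/B)},\qquad G=\exp(\Pi\star\log p_0),\qquad G_j=\frac1R\int_{I_j}G .\tag{2}$$

Theorem 2 shows that the minimax rate of testing is given by

$$\psi_n^2=b\,\Lambda,\qquad \Lambda=\Big(\sum_{j\in\mathbb Z}G_j^{2/\theta}\Big)^{\theta/2}.\tag{3}$$

The theorem assumes that $f_0$ is bounded below by some negative power, that $\Phi^g$ is regular and, if $s>1$, that $p_0$ has logarithmic moments. The tails of the null need not be monotone or regularly varying. Table 1 evaluates (3).

TABLE 1. *Squared minimax rates of testing over $S(\alpha,r,L)$ with exponential noise*

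| | $s\le1$ | $s>1$ and $p_0(y)\asymp(1+\lvert y\rvert)^{-a}$ |
|---|---|---|
| $r>s$ | $n^{-1}e^{2\gamma U^s}(\log n)^{(1-s)/(2r)}$ | $n^{-1}e^{2\gamma U^s}(\log n)^{-a(s-1)/r}$ |
| $r=s$ | $\big(n^{-1}(\log n)^{(1-s)/(2s)}\big)^{\alpha/(\alpha+\gamma)}$ | $\big(n^{-1}(\log n)^{-a(s-1)/s}\big)^{\alpha/(\alpha+\gamma)}$ |

Together with [3], Theorems 1 and 2 give the minimax rates of both problems for all values of the smoothness parameters. One may then ask whether the rates of [3] remain minimax for every null. Theorem 3 answers yes for polynomial noise with regular tails, and Theorem 4 answers no for Gaussian noise.

We do not determine exact constants. For supersmooth classes, exponential noise and nulls lighter than every power, the exact rate remains open. There we prove the upper bound of Proposition 1 and the dichotomy of Theorem 4(2).

Several of our tools are classical. Geometric means and outer functions come from Szegő's extremal problem [8], and our statistic rests on a continuation formula of Carleman–Goluzin–Krylov type [1]. The lower bounds use Ingster's method of random signs [10]. Theorem 4(1) uses Hermite polynomials and moment matching, as in [7, 15]. Faster estimation of compactly supported densities goes back to Meister [12]; in our setting only the null has light tails, and the alternatives are unrestricted.

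Section 2 constructs the statistics. Sections 3 and 4 state the results and prove the upper bounds. Section 5 proves the lower bounds.

**2. Methodology.** Throughout, $n$ is large and $c,C$ are positive constants that do not depend on $n$, on $f$ or on summation indices. We write $\delta=f-f_0$ and $q=\delta\star g$. Complex $\mathbb L_2$ spaces carry the real part of their usual inner product. Note that $g$ is bounded, because $\Phi^g$ is integrable.

2.1. *Quadratic statistics.* Let $K$ be a bounded measurable map from $\mathbb R$ to a separable Hilbert space, and let $z$ be a point of that space. Put

$$T_n=\frac1{n(n-1)}\sum_{i\ne j}\langle K(Y_i)-z,K(Y_j)-z\rangle,$$

$$\mu=E_fK(Y)-z,\qquad v_f=\frac1n\big(E_f\langle K(Y_1),K(Y_2)\rangle^2\big)^{1/2}.$$

LEMMA 1. *We have $E_fT_n=\|\mu\|^2$ and*

$$\operatorname{Var}_fT_n\le\frac4n\operatorname{Var}_f\langle K(Y),\mu\rangle+4v_f^2\le4v_f\|\mu\|^2+4v_f^2 .$$

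*Let $z=E_{f_0}K(Y)$, $v\ge v_{f_0}$ and $A\ge1$. The test that rejects when $T_n>Av$ errs with probability at most $12/A$, both under $f_0$ and under every $f$ with $v_f\le v$ and $\|\mu\|^2\ge2Av$.*

PROOF. Let $\Sigma$ be the covariance operator of $K(Y)$. Hoeffding's decomposition gives

$$\operatorname{Var}_fT_n=\frac4n\langle\Sigma\mu,\mu\rangle+\frac{2\|\Sigma\|_{HS}^2}{n(n-1)}.$$

Since $0\le\Sigma\le E_f[K(Y)\otimes K(Y)]$, we have $\|\Sigma\|_{op}\le\|\Sigma\|_{HS}\le nv_f$. The last claim follows from Chebyshev's inequality. □

The kernel statistic of [3] with cutoff $V$ corresponds to $K(y)=(e^{iuy}/\Phi^g(u))_{|u|\le V}$ in $\mathbb L_2(du/2\pi)$. Here $\langle K(y),K(y')\rangle=\Psi(y-y')$, where $\hat\Psi=|\Phi^g|^{-2}1_{[-V,V]}$. Since $E_f\Psi(Y_1-Y_2)^2\le\min(\|g\|_\infty\|\Psi\|_2^2,\|\Psi\|_\infty^2)$, we get

$$v_f\le v(V):=\frac Cn\begin{cases}V^{2\sigma+1/2}&\text{for polynomial noise,}\\ e^{2\gamma V^s}\min(V^{(1-s)/2},V^{1-s})&\text{for exponential noise.}\end{cases}\tag{4}$$

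Also $\|\delta\|_2^2\le\|\mu\|^2+4Lw(V)^{-2}$. Thus, for every null, the kernel test attains

$$\psi_n^2=v(V)+w(V)^{-2}.\tag{5}$$

2.2. *The size of $\Lambda$.* Let $r\ge s$. Then $U\asymp(\log n)^{1/r}$, $b\le n^{-c}$ and $c\le\theta<1$. If $r=s$, then $\theta=\alpha/(\alpha+\gamma)$ and $b=n^{-\theta}$. If $r>s$, then $(1-\theta)\log U\to0$.

Put $\ell=U^{1-s}$ and $\tau=\min(\ell,\sqrt\ell)$, and define $V_*>0$ by $2\Omega(V_*)=\log(n/\tau)$. Then $V_*\sim U$ and

$$v(V_*)\asymp\tau e^{2\gamma V_*^s}/n=e^{-2\alpha V_*^r}\sim b\tau^\theta.\tag{6}$$

The last relation is an equality for $r=s$. For $r>s$ it holds because $V_*^r-U^r=O(\log U)$, which implies $V_*^s-U^s\to0$.

The function $\Pi$ is a Poisson kernel of the strip $0<\operatorname{Im}\zeta<B$ (see [14]). That is, for bounded continuous $h$, the number $\Pi\star h(x)$ is the value at $x+iR$ of the bounded harmonic function equal to $h$ on the lower edge and to $0$ on the upper edge. Hence $\int\Pi=\theta$. The maximum principle and (2) give

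$$\Pi(y)\le\Pi_\infty(y):=\frac R{\pi(y^2+R^2)},\qquad \Pi(y)\le\frac CBe^{-\pi|y|/B}\quad\text{for }|y|\ge B.\tag{7}$$

For $0<\eta\le1$, put $\bar p=p_0+\eta$, and define $\bar G$ and $\bar G_j$ as in (2) with $\bar p$ in place of $p_0$. Let $\pi_j=(\theta R)^{-1}\int_{I_j}\Pi\star p_0$. Jensen's inequality gives

$$G_j^{1/\theta}\le\pi_j,\qquad0\le\bar G_j^{1/\theta}-\eta\le\pi_j,\qquad\sum_j\pi_j=\frac1R,\qquad\sum_j\pi_j^2\le\frac{\|p_0\|_2^2}R.\tag{8}$$

Set

$$\bar\Lambda=\Big(\eta+\sum_j(\bar G_j^{1/\theta}-\eta)^2\Big)^{\theta/2},\qquad\lambda_j=(\bar G_j/\bar\Lambda)^{1/\theta}.$$

We use the following assumptions, in which $m\ge2$ is an integer.

ASSUMPTION (T$_m$). $f_0(x)\ge c(1+|x|)^{-m}$ on $\mathbb R$.

ASSUMPTION (D$_m$). For large $|u|$, the function $\Phi^g$ is $m$ times continuously differentiable and $\max_{l\le m}|(\Phi^g)^{(l)}(u)|\le|\Phi^g(u)|\,e^{o(|u|^r)}$.

ASSUMPTION (LM). $E_{f_0}\log^k(1+|Y|)<\infty$ for every $k$.

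Assumption (T$_2$) is (1). Under (T$_m$), the density $p_0$ obeys a lower bound of the same form. Assumption (D$_m$) holds for Gaussian and stable noise. When $r>s$, it holds for any noise with $m$ moments. Assumption (D$_2$) follows from Assumption (ND) of [6]; it asks for one more derivative than Assumption (E) of [3], with a weaker bound.

LEMMA 2. *Let $r\ge s$ and assume* (T$_m$).

(i) *If $s\le1$, then $\Lambda\asymp R^{-\theta/2}\asymp\tau^\theta$.*

(ii) *If $s>1$, then $cR^{-m\theta}\le\Lambda\le R^{-\theta}$. If moreover $p_0(y)\asymp(1+|y|)^{-a}$, then $\Lambda\asymp R^{-a\theta}$.*

(iii) *Let $s>1$ and assume* (LM). *Put $M=\exp(U^{1/4})$, $\eta=M^{-m}$ and $J=\{j:|j|R\le M\}$. Then $\bar\Lambda\asymp\Lambda$ and $\sum_{j\in J}\lambda_j^2\asymp1$.*

PROOF. The upper bound in (i) and the bound $\Lambda\le R^{-\theta}$ follow from (8). If $s\le1$, then $R$ is bounded, so (7) and (T$_m$) give $G\ge c$ on any fixed interval. This proves (i).

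If $s>1$, then $R\ge1$ and

$$\Big|\log\frac{1+|x-y|}{R+|x|}\Big|\le\log\Big(1+\frac{|y|}R\Big)+\log\Big(1+\frac R{|x-y|}\Big).$$

Both terms have bounded integral against $\Pi_\infty(y)\,dy$, uniformly in $x$ and $R$. Therefore $\Pi\star\log(1+|\cdot|)(x)=\theta\log(R+|x|)+O(1)$. This gives $G(x)\ge c(R+|x|)^{-m\theta}$, and $G(x)\asymp(R+|x|)^{-a\theta}$ in the special case. Part (ii) follows.

For (iii), when $|x|\le2M$ we have by (7)

$$0\le\log\bar G(x)-\log G(x)\le\Pi\star(\eta/p_0)(x)\le C\eta(M+B)^m\le C .$$

So $\bar G_j\asymp G_j$ on $J$. By (LM) and (7), $\sum_{j\notin J}\pi_j=O(U^{-k})$ for every $k$. The same bound holds for $\eta$ and $\eta|J|^{1/2}$, whereas $\Lambda\ge U^{-C}$. Hence, by (8),

$$\Lambda^{2/\theta}\asymp\sum_JG_j^{2/\theta}\asymp\sum_J\bar G_j^{2/\theta}\asymp\bar\Lambda^{2/\theta}.\qquad\square$$

2.3. *A statistic adapted to the null.* Let $r\ge s>1$, with $f_0$ and $\eta\in(0,1]$ arbitrary. The functions $p_0$ and $q$ are entire and bounded on horizontal strips. Put $Q(\zeta)=e^{\gamma U^s}e^{iU\zeta}q(\zeta)$, and let $\|\cdot\|_{(y)}$ denote the $\mathbb L_2$ norm on the line $\operatorname{Im}\zeta=y$. Then

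$$\|Q\|_{(y)}^2=\frac{e^{2\gamma U^s}}{2\pi}\int e^{2(u-U)y}|\hat q(u)|^2du,\qquad\|Q\|_{(B)}^2\le Cb.\tag{9}$$

The inequality follows from $B(u-U)\le\Omega(u)-\Omega(U)$ and $\|\delta\|_w^2\le4L$.

So the data give access to $Q$ on the real line, and smoothness controls $Q$ at height $B$. The energy of $\delta$ near frequency $U$ is measured at height $R$. We estimate $Q$ on that line.

Let $O=e^F$, where $F$ is holomorphic in the strip and $\operatorname{Re}F$ is the bounded harmonic function with boundary values $\frac12\log\bar p$ below and $0$ above. These boundary values are real analytic, so $O$ continues across both edges by Schwarz reflection. On the closed strip $\eta\le|O|^2\le C$, and for real $x$,

$$|O(x)|^2=\bar p(x),\qquad|O(x+iR)|^2=\bar G(x),\qquad|O(x+iB)|=1.\tag{10}$$

Let $t_j=(\log\lambda_j)/(2B)$. For $x\in I_j$ define

$$\mathcal K(x,\zeta)=\Pi_\infty(\zeta-x)\,\frac{O(x+iR)}{O(\zeta)}\,e^{it_j(\zeta-x-iR)}.$$

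We apply Lemma 1 with $z=E_{f_0}K(Y)$ and

$$K(y)=e^{\gamma U^s}e^{iUy}\,\mathcal K(\cdot,y)\in\mathbb L_2(\mathbb R).\tag{11}$$

LEMMA 3. *For every $f$ in the class, $\|\mu-Q(\cdot+iR)\|_2^2\le Cb\bar\Lambda$. If $p\le\bar p$, then $v_f\le Cb\bar\Lambda$. The constants do not depend on $\eta$.*

PROOF. In the strip, $\mathcal K(x,\cdot)Q$ has a single pole, at $x+iR$, with residue $Q(x+iR)/(2\pi i)$. It is $O(|\zeta|^{-2})$ at infinity. Therefore

$$\mu(x)=\int\mathcal K(x,y)Q(y)\,dy=Q(x+iR)+\int\mathcal K(x,y+iB)Q(y+iB)\,dy .$$

Since $B-R=\theta B\ge cB$, for $x\in I_j$ the last integral has squared modulus at most $C\bar G(x)\lambda_j^{-\theta}\mathcal M(x)^2$, where

$$\mathcal M(x)=\int\frac{B\,|Q(y+iB)|}{(y-x)^2+B^2}\,dy .$$

The function $\mathcal M$ varies by a bounded factor on each $I_j$, and $\bar G_j\lambda_j^{-\theta}=\bar\Lambda$. By Young's inequality and (9), $\|\mathcal M\|_2^2\le Cb$. Integrating in $x$ proves the first claim.

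Put $e_j(y)=\Pi_\infty(y-jR)$. From (10) and $\bar G_j\lambda_j^{1-\theta}=\bar\Lambda\lambda_j$ we get

$$|\langle K(y),K(y')\rangle|\le\frac{Cnb\bar\Lambda}{\sqrt{\bar p(y)\bar p(y')}}\sum_j\lambda_jR\,e_j(y)e_j(y').$$

Hence $v_f^2\le C(b\bar\Lambda)^2\sum_{j,k}\lambda_j\lambda_kA_{jk}^2$, where $A_{jk}=R\int e_je_k\,p/\bar p$.

Let $\nu_j=\int e_j\,p/\bar p\le1$. Since $R\sum_ke_k\le C$, we have $\sum_kA_{jk}\le C\nu_j$ and $\sum_j\nu_j\le C/\eta$. Thus

$$\sum_{j,k}\lambda_j\lambda_kA_{jk}^2\le C\sum_j\lambda_j^2\nu_j\le C\bar\Lambda^{-2/\theta}\sum_j\big\{(\bar G_j^{1/\theta}-\eta)^2+\eta^2\nu_j\big\}\le C.\qquad\square$$

**3. Estimation of $\int f^2$ when $r=s$.** In [3] the only case without a matching lower bound is $r=s$ with $\alpha\le\gamma$. Theorem 4 there gives the upper bound $n^{-\theta}\exp\{\theta(\log\log n)^2\}$.

THEOREM 1. *Let the noise be exponential, with $r=s$ and $\alpha\le\gamma$, and assume* (D$_2$). *The minimax rate for estimating $\int f^2$ over $S(\alpha,r,L)$ is*

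$$\varphi_n=\max\Big\{n^{-1/2},\ (\tau/n)^{\alpha/(\alpha+\gamma)}\Big\},\qquad\tau\asymp\begin{cases}(\log n)^{(1-s)/(2s)},&s\le1,\\(\log n)^{-(s-1)/s},&s>1.\end{cases}$$

*In particular, for $\alpha=\gamma$ the rate is parametric if and only if $s\ge1$.*

PROOF OF THE UPPER BOUND. Use the kernel statistic with cutoff $V_*$ and $z=0$. By (6), its bias and $v(V_*)$ are both at most $Ce^{-2\alpha V_*^s}=C(\tau/n)^\theta$.

By Lemma 1, it remains to bound $n^{-1}E_fH(Y)^2$, where

$$H(y)=\frac1{2\pi}\int_{|u|\le V_*}e^{iuy}\,\frac{\overline{\hat f(u)}}{\Phi^g(u)}\,du.$$

We have $E_fH(Y)^2\le\|g\|_\infty\|H\|_2^2\le Ce^{2(\gamma-\alpha)V_*^s}$, which settles the case $\alpha=\gamma$. If $\alpha<\gamma$, Cauchy–Schwarz also gives $\|H\|_\infty^2\le C\ell e^{2(\gamma-\alpha)V_*^s}$. Since $\min(1,\ell)\le\tau$, (6) yields $n^{-1}E_fH(Y)^2\le Ce^{-4\alpha V_*^s}$. □

**4. Goodness-of-fit tests.**

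4.1. *Densities at least as smooth as an exponential noise.*

THEOREM 2. *Let the noise be exponential and $r\ge s$. Assume* (T$_m$) *and* (D$_m$) *for some $m\ge2$. If $s>1$, assume also* (LM). *Then the minimax rate of testing over $S(\alpha,r,L)$ is $\psi_n=(b\Lambda)^{1/2}$. In particular, the rates in Table 1 are minimax.*

REMARK 1. For $r>s$ and $s\le1$, this shows that the rate in Theorem 6(3) of [3] is optimal. For $r>s>1$ that rate is of order $b^{1/2}$. By Lemma 2(ii), it is too slow by a power of $\log n$ for every null covered here. For $r=s$, the square of the expression printed there is $n^{-\theta}\exp\{-(1-\theta)(\log\log n)^2\}$ up to a power of $\log n$. This lies below our lower bound, so that boundary case has to be corrected as in Table 1.

For $s>1$, the upper bound is a special case of a result that holds for every null.

PROPOSITION 1. *Let $r\ge s>1$ and let $f_0$ be any null in $S(\alpha,r,L)$. There are $c_0,C_0>0$ such that, for all sequences $n^{-c_0}\le\eta\le1$ and $0<D\le U/2$, the rate given by*

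$$\psi_n^2=b\big\{e^{C_0U^{s-2}D^2}\bar\Lambda+e^{-c_0RD}\big\}$$

*is attained.*

PROOF. Fix $A\ge1$. We use two tests from Lemma 1 and reject if either rejects. The first is the kernel test with cutoff $U-D$ and $v=Cbe^{-c_0RD}$, which is at least $v(U-D)$ by (4). The second uses (11) and $v=Cb\bar\Lambda$. The first-type error is at most $24/A$.

The first test detects $f$ with probability at least $1-12/A$ unless

$$\int_{|u|\le U-D}|\hat\delta|^2\le CAbe^{-c_0RD}.\tag{12}$$

Assume (12). If $c_0$ is small enough, then

$$\|q\|_\infty\le\|g\|_2\|\delta\|_2\le C\big(Ab+e^{-2\alpha(U/2)^r}\big)^{1/2}\le\eta .$$

So $p\le\bar p$, and both parts of Lemma 3 apply.

By smoothness, $\int_{|u|>U+D}|\hat\delta|^2\le Cbe^{-2(B-R)D}\le Cbe^{-c_0RD}$. For $|u-U|\le D$ we have $\gamma u^s=\gamma U^s+R(u-U)+O(U^{s-2}D^2)$. Since $|\hat\delta|$ is even, (9) and (12) give

$$\|\delta\|_2^2\le Ce^{C_0U^{s-2}D^2}\|Q\|_{(R)}^2+CAbe^{-c_0RD}.$$

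Suppose $\|\delta\|_2^2\ge A'\psi_n^2$, with $A'$ a large multiple of $A$. Then $\|Q\|_{(R)}^2\ge cA'b\bar\Lambda$, and Lemma 3 gives $\|\mu\|^2\ge2Av$ for the second test. That test therefore rejects with probability at least $1-12/A$. □

PROOF OF THE UPPER BOUND IN THEOREM 2. For $s\le1$, combine (5), (6) and Lemma 2(i). For $s>1$, apply Proposition 1 with $\eta=M^{-m}$ and $D=U^{1-s/2}$. By Lemma 2, $\bar\Lambda\asymp\Lambda$ and $e^{-c_0RD}=e^{-cU^{s/2}}=o(\Lambda)$. Table 1 follows from Lemma 2(i) and (ii). □

4.2. *Nulls with light tails.* For polynomial noise, we replace the tail condition on the null by a regularity condition on the tails of the noise.

ASSUMPTION (F). Let $N=\lceil\sigma\rceil$. For some $x_0$, the density $g$ is $N$ times continuously differentiable on $\{|x|>x_0\}$, and $\int_{|x|>x_0}(g^{(l)})^2/g<\infty$ for $l\le N$, with $0/0=0$.

This holds for Laplace noise and its convolution powers, and for Gamma noise. The next theorem therefore covers the examples simulated in [3], whose nulls violate (1).

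THEOREM 3. *Let the noise be polynomial and satisfy* (F). *For every null, the minimax rate of testing is*

$$n^{-2\beta/(4\beta+4\sigma+1)}\ \text{ over }W(\beta,L),\qquad n^{-1/2}(\log n)^{(4\sigma+1)/(4r)}\ \text{ over }S(\alpha,r,L).$$

The upper bounds are those of [3]. They follow from (5) with $V=n^{2/(4\beta+4\sigma+1)}$ and $V=(\log n/(2\alpha))^{1/r}$, respectively.

THEOREM 4. *Let the noise be standard normal.*

(1) *Consider $W(\beta,L)$. If $f_0(x)\ge ce^{-Cx^2}$, the minimax rate is $(\log n)^{-\beta/2}$. Suppose instead that $ce^{-C|x|^\kappa}\le f_0(x)\le Ce^{-c|x|^\kappa}$ with $2<\kappa<\infty$, or that $f_0$ has compact support, in which case put $\kappa=\infty$. Then the minimax rate is*

$$\Big(\frac{\log\log n}{\log n}\Big)^{\beta(1-1/\kappa)}.$$

(2) *Consider $S(\alpha,2,L)$, so that $\theta=2\alpha/(2\alpha+1)$. If $f_0>0$ and $\log f_0(x)=o(x^2)$ at infinity, then $n^{-\theta/2}$ is attained and $n^{-\theta/2-\epsilon}$ is a lower bound for every $\epsilon>0$. If $f_0(x)\le Ce^{-cx^2}$, then $n^{-\theta/2-\epsilon}$ is attained for some $\epsilon>0$.*

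PROOF OF THE UPPER BOUNDS. The rates $(\log n)^{-\beta/2}$ and $n^{-\theta/2}$ follow from (5), with $V^2=\frac12\log n$ and $V=U$, respectively.

*Part (1), $\kappa>2$.* Let $k$ be the largest even integer below $\log n/(9\log\log n)$, and write $\mathfrak m_j(h)=\int x^jh(x)\,dx$. Let $H_j(y)=E(y+iZ)^j$, with $Z$ standard normal, be the Hermite polynomials. They satisfy $EH_j(x+\varepsilon_1)=x^j$. Reject if $\max_i|Y_i|>2\log n$, or if

$$\max_{j\le k}\Big|\frac1n\sum_iH_j(Y_i)-\mathfrak m_j(f_0)\Big|>n^{-1/4}.$$

If $X\sim f_0$, or if $|X|\le3\log n$, then $EH_j(Y)^2\le(C\log n)^{2k}\le n^{1/4}$ for $j\le k$. In either case all $k$ averages lie within $n^{-1/4}$ of their means, except with probability at most $kn^{-1/4}$. Since $p_0$ is sub-Gaussian, the first-type error tends to zero.

Under any $f$, the probability that the test accepts while some $|X_i|$ exceeds $3\log n$ is at most $nP(|\varepsilon_1|>\log n)\to0$. Given that no $|X_i|$ does so, the $X_i$ are i.i.d. with the conditioned density $\tilde f$. So the test rejects with probability tending to one, uniformly in $f$, unless

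$$P_f(|X|>3\log n)\le n^{-1/2}\quad\text{and}\quad\max_{j\le k}|\mathfrak m_j(\tilde f)-\mathfrak m_j(f_0)|\le2n^{-1/4}.$$

In that case, Taylor's formula gives

$$|\hat\delta(u)|\le2n^{-1/2}+2n^{-1/4}e^{|u|}+\big(2\mathfrak m_k(f_0)+1\big)|u|^k/k!\,.$$

As $\mathfrak m_k(f_0)\le(Ck^{1/\kappa})^k$, this is at most $C2^{-k}$ for $|u|\le ck^{1-1/\kappa}$. Smoothness bounds the remaining frequencies, and so $\|\delta\|_2\le Ck^{-\beta(1-1/\kappa)}$.

*Part (2), sub-Gaussian null.* Take $\eta=n^{-\epsilon_1}$. Then $p_0\le\eta$ outside an interval of length $C\sqrt{\epsilon_1\log n}$. Since $\Pi\le1/R\le C/\sqrt{\log n}$, every translate of $\Pi$ gives this interval mass at most $\theta/2$ when $\epsilon_1$ is small. Hence $\bar G\le C\eta^{\theta/2}$, and (8) gives $\bar\Lambda^{2/\theta}\le C\eta^{1/2}$.

Now apply Proposition 1 with $D=\epsilon_2U$. For small $\epsilon_2$, both terms in the braces are bounded by a negative power of $n$. □

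**5. Lower bounds.** All the nonparametric lower bounds reduce to the same four conditions.

LEMMA 4. *Let $f_0$, which may depend on $n$, be a member of the class with $\|f_0\|_w^2\le L_0<L$. Let $\delta_j$ be finitely many real smooth functions of integral zero. Put $q_j=\delta_j\star g$ and $\Gamma_{jk}=n\int q_jq_k/p_0$. Suppose that*

$$\text{(a) }\sum_j|\delta_j|\le Cf_0,\qquad\text{(b) }\sum_j\|\delta_j\|_w^2\le C,\qquad\text{(c) }\sum_j\|\delta_j\|_2^2\ge c\psi_n^2,\qquad\text{(d) }\|\Gamma\|_{HS}\le C .$$

*For small $\epsilon>0$ there is a prior on the functions $f_\xi=f_0+\epsilon\sum_j\xi_j\delta_j$, $\xi_j=\pm1$, with two properties. It is carried by members of the class with $\|f_\xi-f_0\|_2\ge c\epsilon\psi_n$. Its mixture law has $\chi^2$ divergence at most $C\epsilon^4$ from $P_{f_0}$. In particular, $\psi_n$ is a lower bound for testing $f_0$.*

PROOF. Let the signs be independent and uniform, and let $\delta_\xi=\sum\xi_j\delta_j$. Consider the event

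$$\mathcal E=\Big\{\|\delta_\xi\|_2^2\ge\tfrac12\sum\|\delta_j\|_2^2,\quad\|\delta_\xi\|_w^2\le24\sum\|\delta_j\|_w^2\Big\}.$$

Since $E\|\delta_\xi\|_2^4\le3(\sum\|\delta_j\|_2^2)^2$, the Paley–Zygmund and Markov inequalities give $P(\mathcal E)\ge\frac1{12}-\frac1{24}=\frac1{24}$. The prior is the law of $\xi$ given $\mathcal E$. The first property follows from (a)–(c).

Let $\xi'$ be an independent copy of $\xi$. As $\mathcal E$ is symmetric,

$$\chi^2=E\Big[\Big(1+\frac{\epsilon^2\xi^\top\Gamma\xi'}n\Big)^n\,\Big|\,\mathcal E\times\mathcal E\Big]-1\le24^2\big(E\cosh(\epsilon^2\xi^\top\Gamma\xi')-1\big).$$

Replacing each sign vector in turn by a standard Gaussian vector increases the last expectation. It then equals $\det(I-\epsilon^4\Gamma^2)^{-1/2}$, which is at most $1+C\epsilon^4$ by (d). □

For exponential noise we prescribe $\hat q_j$ on $(0,\infty)$ as a $C^m$ function supported in $[U/2,2U]$. We extend it by $\hat q_j(-u)=\overline{\hat q_j(u)}$ and set $\hat\delta_j=\hat q_j/\Phi^g$. By (D$_m$), on this interval the first $m$ derivatives of $1/\Phi^g$ are at most $n^{o(1)}/|\Phi^g|$ in modulus. Integration by parts gives

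$$(1+|x|)^m|\delta_j(x)|\le n^{o(1)}\sum_{l\le m}\big\|\hat q_j^{(l)}/\Phi^g\big\|_2.\tag{13}$$

So $\delta_j$ is real, smooth and integrable, and its integral is zero.

We also use the density

$$f_*(x)=\frac1{2\pi}\Big\{\frac{\sin^2x}{x^2}+\frac{\cos^2x}{(x-\pi/2)^2}\Big\}\asymp(1+|x|)^{-2},$$

whose Fourier transform is supported in $[-2,2]$.

PROOF OF THE LOWER BOUND IN THEOREM 2, $s\le1$. Fix a nonzero $\varpi\in C_c^\infty(-1/4,0)$ and put $a_n^2=\tau/(n\lceil\ell\rceil)$. For $1\le j\le\lceil\ell\rceil$ and $u>0$, let

$$\hat q_j(u)=a_n\ell^{-1/2}\,\varpi\Big(\frac{u-V_*}\ell\Big)e^{iuj/\ell}.\tag{14}$$

On the support, $|\Phi^g|\asymp e^{-\gamma V_*^s}$ and $w\le e^{\alpha V_*^r}$. Hence $\sum\|\delta_j\|_2^2\asymp e^{-2\alpha V_*^r}$. This gives (b), and it gives (c) by (6) and Lemma 2(i). By (13), $\sum|\delta_j(x)|\le n^{-c}(1+|x|)^{-m}$, which gives (a).

For every fixed $k$,

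$$|q_j(y)|\le C_ka_n\sqrt\ell\,(1+|\ell y-j|)^{-k}.\tag{15}$$

Since $\ell\ge1$, we have $1/p_0(y)\le C(1+|\ell y-j|)^m$ and $na_n^2\le\ell^{-1/2}$. Thus $|\Gamma_{jk}|\le C\ell^{-1/2}(1+|j-k|)^{-2}$, and (d) follows. □

PROOF OF THE LOWER BOUND IN THEOREM 2, $s>1$. Take $M$, $\eta$ and $J$ from Lemma 2(iii). Then $|J|\le3M$, and $c\eta\le\lambda_j\le C$ on $J$. We write $o_*$ for any quantity bounded by $M^Ce^{-c\sqrt U}$. Such a quantity tends to zero even after multiplication by a fixed power of $M$.

*Step 1: analytic building blocks.* Extend $O$ to $-1\le\operatorname{Im}\zeta<0$ by $O(\zeta)=\bar p(\zeta)/\overline{O(\bar\zeta)}$. By (10), the two definitions agree on the real line, so the extension is holomorphic. It satisfies $|O|^2\le C/\eta$. For $j\in J$ put

$$Q_j(\zeta)=\Big(\frac{b\lambda_j}R\Big)^{1/2}\frac{O(\zeta)\,e^{-it_j\zeta}}{(\zeta/R-j+i)^{m+2}}.$$

Since $R\to\infty$, there is no pole in $-1\le\operatorname{Im}\zeta\le B$. From (10) and $|e^{-it_j\zeta}|^2=\lambda_j^{\operatorname{Im}\zeta/B}$ we get

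$$\|Q_j\|_{(0)}^2\le Cb,\qquad\|Q_j\|_{(R)}^2\ge cb\bar\Lambda\lambda_j^2,\qquad\|Q_j\|_{(B)}^2\le Cb\lambda_j^2.\tag{16}$$

For the middle bound, integrate over $I_j$ only. Shifting the contour and using Plancherel's formula, we have for $l\le m$ and $-1\le y\le B$

$$\int e^{2vy}|\hat Q_j^{(l)}(v)|^2dv=2\pi\|\zeta^lQ_j\|_{(y)}^2\le bM^C.\tag{17}$$

*Step 2: frequency truncation.* Let $D'=U^{1-r/2}$, so that $D'\le\sqrt U$ and $(B-R)D'\ge c\sqrt U$. Choose a smooth $\varpi$ with values in $[0,1]$, equal to $1$ on $[-U/4,D']$ and supported in $[-U/2,2D']$, whose first $m$ derivatives are bounded by $U^C$. For $v>-U$ define

$$\hat q_j(U+v)=e^{-\gamma U^s}\varpi(v)\hat Q_j(v).$$

*Condition (a).* On the support of $\varpi$, we have $e^{-\gamma U^s}/|\Phi^g(U+v)|\le n^{o(1)}$. By (13) and (17), $\sum_J|\delta_j(x)|\le n^{o(1)}\sqrt b\,(1+|x|)^{-m}\le f_0(x)$.

*Condition (b).* We have

$$\|\delta_j\|_w^2\le\frac Cb\int|\varpi\hat Q_j|^2(v)\,e^{2\{\Omega(U+v)-\Omega(U)\}}dv .$$

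For $|v|\le2D'$, the exponent is $2Bv+O(1)$, because $|\Omega''|\le CU^{r-2}$ there. For $-U/2\le v<-2D'$, it is at most $-4BD'+O(1)$ by monotonicity. So (16) and (17) give $\|\delta_j\|_w^2\le C\lambda_j^2+o_*$. Now sum over $J$ and use Lemma 2(iii).

*Condition (c).* By convexity, $\gamma(U+v)^s\ge\gamma U^s+Rv$. Therefore

$$\|\delta_j\|_2^2\ge c\int_{-U/4}^{D'}e^{2Rv}|\hat Q_j|^2dv\ge c\Big\{\|Q_j\|_{(R)}^2-e^{-2(B-R)D'}\|Q_j\|_{(B)}^2-e^{-RU/2}\|Q_j\|_{(0)}^2\Big\}.$$

By (16) this is at least $b(c\bar\Lambda\lambda_j^2-o_*)$. By Lemma 2, the sum over $J$ is at least $cb\Lambda$.

*Condition (d).* Define $\rho_j$ by $\hat\rho_j=(1-\varpi)\hat Q_j$. Then $q_j(y)=2e^{-\gamma U^s}\operatorname{Re}\{e^{-iUy}(Q_j-\rho_j)(y)\}$, and so

$$\sqrt n\,|q_j|\le2b^{-1/2}(|Q_j|+|\rho_j|).$$

For $j\in J$ we have $1+|y|\le2M(1+|y/R-j|)$, whence $\bar p(y)/p_0(y)\le C(1+|y/R-j|)^m$. By (10),

$$\frac{|Q_j(y)|^2}{b\,p_0(y)}\le\frac{C\lambda_j}R\,(1+|y/R-j|)^{-4}.$$

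Next, use (17) with $y=B$ on $\{v>D'\}$ and with $y=-1$ on $\{v<-U/4\}$. This gives

$$\int\frac{|\rho_j|^2}{b\,p_0}\le\frac Cb\sum_{l\le m}\|\hat\rho_j^{(l)}\|_2^2\le M^C\big(e^{-2BD'}+e^{-U/2}\big)=o_* .$$

Consequently $|\Gamma_{jk}|\le C\sqrt{\lambda_j\lambda_k}\,(1+|j-k|)^{-2}+o_*$, and $\|\Gamma\|_{HS}^2\le C\sum_J\lambda_j^2+o_*\le C$. Lemma 4 completes the proof. □

PROOF OF THE LOWER BOUND IN THEOREM 1. Let $f_0(x)=hf_*(hx)$ with $h=h_0\min(1,\ell)$. For a small constant $h_0$ we have $\|f_0\|_w^2\le L/2$.

Use the functions (14), now for arbitrary $s$ and with $m=2$. Conditions (a)–(c) hold as before, with $\psi_n^2=(\tau/n)^\theta$, since $f_0(x)\ge ch(1+|x|)^{-2}$ and $h=n^{-o(1)}$. Condition (d) was checked above for $\ell\ge1$. If $\ell<1$, there is a single function, $na_n^2=\ell$, and $p_0(y)\ge c\ell(1+\ell|y|)^{-2}$. Then (15) gives $\Gamma_{11}\le C$.

The spectra of $f_0$ and $\delta_j$ are disjoint, so $\|f_\xi\|_2^2-\|f_0\|_2^2=\|f_\xi-f_0\|_2^2$. By Lemma 4, the minimax risk is at least $c(\tau/n)^\theta$.

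For the parametric term, fix $h=h_0<1/4$ small and let $f_t(x)=f_0(x)(1+t\cos x)$, $0\le t\le1$. These densities belong to the class, and $\|f_t\|_2^2=(1+t^2/2)\|f_0\|_2^2$. For $t=1/2$ and $t=1/2+cn^{-1/2}$, the $\chi^2$ divergence per observation is at most $2c^2/n$. The two-point method gives the bound $cn^{-1/2}$. □

For Theorem 3 we need a local information bound. Write $\mathcal I(h)=\int(h\star g)^2/p_0$ and $\|h\|_{H^{-\sigma}}^2=\int|\hat h(u)|^2(1+u^2)^{-\sigma}du$. By Cauchy–Schwarz,

$$\int\frac{(h\star k)^2}{p_0}\le\int\frac{h^2}{f_0}\int\frac{k^2}g,\qquad\text{and in particular}\quad\mathcal I(h)\le\int\frac{h^2}{f_0}.\tag{18}$$

Fix a nondegenerate compact interval $I$ with $f_0\ge c$ on a neighborhood $I'$ of $I$.

LEMMA 5. *For polynomial noise satisfying* (F), *we have $\mathcal I(h)\le C\|h\|_{H^{-\sigma}}^2$ for every real $h\in\mathbb L_2$ supported in $I$.*

PROOF. Write $g=g_1+g_2$, where $g_1$ is $g$ times a smooth compactly supported cutoff equal to $1$ near $[-x_0,x_0]$. Then $|\hat g_1(u)|\le C(1+|u|)^{-\sigma}$. The function $h\star g_1$ is supported in the compact set $I+\operatorname{supp}g_1$. On this set $p_0$ is continuous and positive, since $\operatorname{supp}g_1\subset\operatorname{supp}g$ and $f_0\ge c$ on $I'$. Thus $\int(h\star g_1)^2/p_0\le C\|h\|_{H^{-\sigma}}^2$.

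Next write $h=(1+\partial)^NH$, where $\|H\|_2\le C\|h\|_{H^{-\sigma}}$. Multiply by a cutoff in $C_c^\infty(I')$ equal to $1$ on $I$. Leibniz's rule gives $h=\sum_{l\le N}\partial^l(\varrho_lH)$ with fixed $\varrho_l\in C_c^\infty(I')$. So $h\star g_2=\sum_l(\varrho_lH)\star g_2^{(l)}$. Now (18) and (F) give $\int(h\star g_2)^2/p_0\le C\|H\|_2^2$. □

PROOF OF THE LOWER BOUNDS IN THEOREM 3. In both cases we use of the order of $V$ functions. So (d) follows from $\|\Gamma\|_{op}\le CV^{-1/2}$.

*Sobolev classes.* Let $V=n^{2/(4\beta+4\sigma+1)}$ and fix a nonzero real $\phi\in C_c^\infty(-1/2,1/2)$. Take all the functions $\delta_j(x)=V^{-\beta}\phi^{(N)}(Vx-j)$ that are supported in $I$. Conditions (a)–(c) follow by scaling and disjointness of supports.

For $h=\sum c_j\delta_j$, interpolation between $\int|\hat h|^2$ and $\int|\hat h|^2|u|^{-2N}$ gives $\|h\|_{H^{-\sigma}}^2\le CV^{-2\beta-2\sigma-1}\sum c_j^2$. Since $n=V^{2\beta+2\sigma+1/2}$, Lemma 5 gives $\|\Gamma\|_{op}\le CV^{-1/2}$.

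*Supersmooth classes.* Let $V_1=(3\log n/\alpha)^{1/r}$, and define $f_1$ by $\hat f_1=\hat f_01_{[-V_1,V_1]}$. Then $\|f_1-f_0\|_\infty\le n^{-2}$. Put $V=\epsilon_1V_1$, with the constant $\epsilon_1$ so small that

$$w(u+v)\le n^{1/4}w(u)\qquad\text{for }|u|\le V_1,\ |v|\le V.\tag{19}$$

The claimed rate satisfies $n\psi_n^2\asymp V^{2\sigma+1/2}$.

Fix a nonzero real Schwartz function $\phi$ with spectrum in $\{1/2\le|u|\le1\}$. For $j/V$ in the middle third of $I$, put

$$h_j(x)=\psi_n\phi(Vx-j),\qquad d_j=\int f_1h_j,\qquad\delta_j=f_1h_j-d_jf_0 .$$

By Parseval's formula, $|d_j|\le C\psi_ne^{-\alpha(V/2)^r}\le C\psi_nn^{-c}$.

We apply Lemma 4 to $\tilde f_0=(1-n^{-2})f_0+n^{-2}f_*$. This suffices, because $\|\tilde f_0-f_0\|_w=O(n^{-2})$ and the two sample laws are within $1/n$ in total variation.

Since $\sum|h_j|\le C\psi_nf_*$ and $|f_1|\le f_0+n^{-2}$, condition (a) holds. By (19) and Young's inequality, $\|f_1h_j\|_w\le Cn^{1/4}\psi_n$, which gives (b). Moreover,

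$$\int(\delta_j-f_0h_j)^2/\tilde f_0\le C\psi_n^2n^{-c}.$$

In view of (18), applied to $\tilde f_0$, and of $\tilde f_0\ge f_0/2$, it is enough to check (c) and (d) for the functions $f_0h_j$ and the density $p_0$. Condition (c) holds because $f_0\ge c$ on $I$.

For (d), let $h=\sum c_jh_j$, and choose $\varrho\in C_c^\infty(I)$ equal to $1$ near the middle third of $I$. Multiplication by the smooth function $\varrho f_0$ is bounded on $H^{-\sigma}$. By Lemma 5, (18) and the rapid decay of $\phi$,

$$\mathcal I(f_0h)\le C\|h\|_{H^{-\sigma}}^2+2\|(1-\varrho)h\|_\infty^2\le C\psi_n^2V^{-2\sigma-1}\sum c_j^2 .$$

Multiplying by $n$ gives the required bound $CV^{-1/2}\sum c_j^2$. □

PROOF OF THE LOWER BOUNDS IN THEOREM 4. We apply Lemma 4 with a single function $\delta$.

*Part (1).* Put $\kappa=2$ in the first case. After a translation, $f_0\ge c$ on $[-3\rho,3\rho]$ for some $\rho>0$. Let $k$ be a large even integer and $h=\epsilon_1k^{1/\kappa-1}$, with a small constant $\epsilon_1\le\rho/2$. Let $S+k/2$ be binomial with parameters $k$ and $1/2$. For a nonzero real $\phi\in C_c^\infty(-1/2,1/2)$, define

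$$\omega_l=P(h|l-S|\le\rho),\qquad\delta(x)=h^\beta\sum_{l\in\mathbb Z}(-1)^l\omega_l\,\phi(x/h-l).$$

We have $\omega_l\le1$ and $\sum\omega_l\le1+2\rho/h$. By Chebyshev's inequality, $\omega_l\ge1/2$ for $h|l|\le\rho/2$. Hence $\|\delta\|_2\asymp h^\beta$ and $\|\delta^{(j)}\|_2\le C_jh^{\beta-j}$. Interpolation gives (b), and (c) holds with $\psi_n=h^\beta$.

Since $h|S|\le kh/2$, Hoeffding's inequality gives $P(h|S|\ge t)\le2\exp\{-(t/\epsilon_1)^\kappa\}$. For $\kappa=\infty$, the exponential is read as $1_{\{t\le\epsilon_1\}}$. Therefore

$$|\delta(x)|\le C\exp\big\{-\big((|x|-2\rho)_+/\epsilon_1\big)^\kappa\big\}.$$

For small $\epsilon_1$ this gives (a). It also gives $|\mathfrak m_j(\delta)|\le C(2\rho+C\epsilon_1j^{1/\kappa})^j$, with $C$ independent of $\epsilon_1$.

The Laurent polynomial $\sum\omega_lz^l$ is divisible by $(1+z)^k$, so $\mathfrak m_j(\delta)=0$ for $j<k$. Also $p_0(y)\ge c\int_{-\rho}^\rho g(y-x)\,dx\ge cg(y)$. The Hermite expansion of $(\delta\star g)/g$ now yields

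$$\Gamma\le Cn\sum_{j\ge k}\frac{\mathfrak m_j(\delta)^2}{j!}\le Cn\sum_{j\ge k}\Big\{\frac{e(2\rho+C\epsilon_1j^{1/\kappa})^2}j\Big\}^j .$$

For $\kappa=2$, the quantity in braces is at most $1/4$ when $\epsilon_1$ is small, and $k\sim\log n$ gives (d). For $\kappa>2$ it is at most $k^{-c}$, and $k\sim C'\log n/\log\log n$ with large $C'$ gives (d). In both cases $h^\beta$ is of the order of the claimed rate.

*Part (2).* Here $e^{2\alpha U^2}=n^\theta$ and $e^{U^2}=n^{1-\theta}$. For a fixed $t>2\alpha$, take

$$\delta(x)=\psi_ne^{-x^2/(2t)}\sin(Ux),\qquad\psi_n=n^{-\theta/2-\epsilon}.$$

Condition (c) is immediate. The hypothesis gives $f_0(x)\ge c_te^{-x^2/(2t)}$. So (a) holds, and $p_0(y)\ge c_te^{-y^2/(2t+2)}$. Gaussian integration gives

$$\|\delta\|_w^2\le C_t\psi_n^2\,n^{\theta t/(t-2\alpha)},\qquad|\delta\star g(y)|\le\psi_n\exp\Big\{-\frac{tU^2+y^2}{2(t+1)}\Big\}.$$

Hence $\Gamma\le C_t\psi_n^2\,n^{1-(1-\theta)t/(t+1)}$. Conditions (b) and (d) hold once $t$ is large enough in terms of $\epsilon$. □
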